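\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\mathbb{E}^{(\beta)}}
\newcommand{\Eq}{\mathbb{E}^{(q)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}^{\alpha}_{\mathrm{EP}}}
\newcommand{\CR}{\mathrm{CR}_{\mathrm{EP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fair Prophets from a Running Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the ex-post $\alpha$-fair prophet inequality of D\"utting, Feldman and Molina. They showed that, for every $\alpha\in(0,1)$, an online algorithm that knows the value distributions can obtain an $e^{-\pi^2/6}\approx0.193$ fraction of the prophet's expected welfare.

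Our proof raises this constant to $1/4$. The algorithm stores one precomputed number and one running sum. Its analysis consists of H\"older's inequality and a correlation inequality for two independent random variables, which we prove in a few lines.
\end{abstract}

\section{Introduction}

When a limited resource is handed out over time, each request must be answered before the later ones are known. Prophet inequalities measure what this costs. Agents with independent values $X_1,\dots,X_n$ arrive in turn, and agent $i$ irrevocably receives a share $a_i\ge0$ of a unit budget. If the objective is total utility, an online algorithm can secure half of what a prophet with full foresight obtains \citep{KS78,SC84}.

Total utility ignores how the resource is spread among the agents. For this reason \citet{DFM26} replace it by the $\alpha$-fair welfare
\[
W_\alpha(u)=\Big(\frac1n\sum_{i=1}^n u_i^{1-\alpha}\Big)^{\frac1{1-\alpha}}
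\]
of the utility vector $u=a\cdot X=(a_1X_1,\dots,a_nX_n)$. This is the average utility at $\alpha=0$, and it tends to the Nash welfare as $\alpha\to1$.

\paragraph{Ex-ante and ex-post fairness.}
The \emph{ex-ante} objective is $W_\alpha(\E[a\cdot X])$, and the \emph{ex-post} objective is $\E[W_\alpha(a\cdot X)]$. The first depends only on each agent's expected utility, so tools for linear objectives apply to it. The second couples the agents within each realization. The central positive result for the ex-post objective is that its competitive ratio is at least $e^{-\pi^2/6}$, uniformly over $\alpha\in(0,1)$ and $n$ \citep[Theorem~4.2]{DFM26}. That theorem is our subject. Other related work is discussed in Appendix~\ref{app:related}.

\subsection{Our Contribution}

We prove the theorem by a shorter argument, under the same hypotheses and with a larger constant.

\medskip\noindent
\textbf{Theorem (Ex-post guarantee of $1/4$; Theorem~\ref{thm:main}).}
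For every $\alpha\in(0,1)$, a deterministic online algorithm obtains at least $1/4$ of the prophet's ex-post $\alpha$-fair welfare.

\medskip
The algorithm adds up the transformed values $Y_i=X_i^{(1-\alpha)/\alpha}$ as they arrive. When their running sum is $S$, it has budget $v/(v+S)$ left, where $v$ is a number fixed in advance.

The analysis has two steps. First, H\"older's inequality replaces the welfare by a sum over agents, and biases the law of the values by a power of the total $R=\sum_iY_i$. Second, each term of this sum is at least a product of two factors: one increases with $Y_i$, and both decrease with $R-Y_i$. Under the biased law these factors are positively correlated, so we may average them separately. A median-like choice of $v$ makes each factor cost at most $2$ in the final ratio.

\paragraph{Comparison with the original proof.}
The original proof bounds the loss by a Kullback--Leibler divergence and represents the prophet's allocation as a race between exponential clocks. It then introduces an auxiliary randomized allocation, proves a lemma on the winner of the race given one clock, and evaluates an integral. Our proof has no divergence, clocks, auxiliary allocation or integral. We keep three ideas of \citet{DFM26}: the variables $Y_i$, biasing by a power of $R$, and never exhausting the budget. The negative dependence between $Y_i$ and $R-Y_i$ under such a bias also appears in their Appendix~D.2. What is new is the allocation rule, together with the linearization that lets this dependence be applied directly to the objective.

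The whole proof is in Section~\ref{sec:expost}. Two short appendices, which it does not use, recover the bound $e^{-\pi^2/6}$ for the original algorithm (Appendix~\ref{app:biased}) and the tight ex-ante ratio $1/2$ (Appendix~\ref{app:exante}).

\section{Model for Online Resource Allocation}

The values $X_1,\dots,X_n$ are independent, non-negative and integrable, and their distributions are known. An allocation is feasible if $a_i\ge0$ for all $i$ and $\sum_ia_i\le1$. An online algorithm chooses $a_i$ as a function of $X_1,\dots,X_i$, while the prophet may use all the values. We write $\OPT$ for the supremum of $\E[W_\alpha(a\cdot X)]$ over the prophet's allocations. The competitive ratio $\CR(\alpha)$ is the infimum, over all $n$ and all instances, of the best online value divided by $\OPT$. We exclude the trivial instance in which all values are almost surely zero.

\section{Ex-Post $\alpha$-Fairness}\label{sec:expost}

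\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ and every instance, Algorithm~\ref{alg:main} satisfies $\E[W_\alpha(a\cdot X)]\ge\frac14\OPT$. In particular, $\CR(\alpha)\ge\frac14>e^{-\pi^2/6}$.
\end{theorem}

\subsection{The Prophet Bound and the Algorithm}

Fix $\alpha\in(0,1)$ and set
\[
p=1-\alpha,\qquad q=\frac{\alpha}{p},\qquad Y_i=X_i^{1/q},\qquad R=\sum_{i=1}^nY_i,\qquad G(a)=\sum_{i=1}^na_i^{p}\,Y_i^{\alpha}.
\]
Then $n^{1/p}\,W_\alpha(a\cdot X)=G(a)^{1/p}$. H\"older's inequality gives $G(a)\le R^\alpha$ for every feasible $a$, so
\begin{equation}\label{eq:prophet}
n^{1/p}\,\OPT\le\E[R^q].
\end{equation}
Here $0<\E[R^q]\le n^q\sum_i\E[X_i]<\infty$.

Let $\beta=\alpha q$, so that $\alpha+\beta=q$. We work under the biased law with expectation
\[
\Eb[Z]=\frac{\E[ZR^\beta]}{\E[R^\beta]}.
\]
Under this law $R>0$ almost surely. Hence $\Eb[(v/(v+R))^p]$ increases continuously from $0$ to $1$ as $v$ ranges over $(0,\infty)$, and there is a $v>0$ with
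\begin{equation}\label{eq:v}
\Eb\Big[\Big(\frac{v}{v+R}\Big)^{p}\Big]=2^{-p}.
\end{equation}
Algorithm~\ref{alg:main} uses this $v$. Its shares are non-negative and telescope to $1-v/(v+R)$, so it is feasible.

\begin{algorithm}[ht]
\caption{Running-Sum Algorithm for $\alpha\in(0,1)$}\label{alg:main}
\KwIn{The number $v$ from \eqref{eq:v}.}
$S_0\gets0$\;
\For{$i=1,\dots,n$}{
Observe $Y_i$ and set $S_i\gets S_{i-1}+Y_i$\;
$a_i\gets\dfrac{v}{v+S_{i-1}}-\dfrac{v}{v+S_i}$\;
}
\end{algorithm}

\subsection{A Correlation Inequality}

Independence enters only through the next lemma. It is a two-variable case of the FKG inequality \citep{FKG71,KR80}, and we prove it by the classical device of taking an independent copy.

\begin{lemma}\label{lem:corr}
Let $\beta>0$, and let $U,V\ge0$ be independent with $0<\E[(U+V)^\beta]<\infty$. Let $\Eb$ denote expectation under the law biased by $(U+V)^\beta$. Suppose that $f:\R_+^2\to\R_+$ is measurable, nondecreasing in its first argument and nonincreasing in its second, and that $g:\R_+\to\R_+$ is nonincreasing. Then
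\[
\Eb[f(U,V)\,g(V)]\ge\Eb[f(U,V)]\;\Eb[g(V)].
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $f$ is bounded. Take an independent copy $(U',V')$ of $(U,V)$, and put
\[
K=(U+V)^\beta(U'+V')^\beta,\qquad K'=(U'+V)^\beta(U+V')^\beta,\qquad D=\big(g(V)-g(V')\big)\mathbf 1_{\{V<V'\}}\ge0.
\]
The left side of the claim minus the right side, multiplied by $\E[K]$, equals
\begin{align*}
\E\big[Kf(U,V)\big(g(V)-g(V')\big)\big]
&=\E\big[KD\big(f(U,V)-f(U',V')\big)\big]\\
&\ge\E\big[KD\big(f(U,V)-f(U',V)\big)\big]\\
&=\tfrac12\,\E\big[D\,(K-K')\big(f(U,V)-f(U',V)\big)\big].
\end{align*}
The first line exchanges the two pairs on the event $\{V>V'\}$. The second uses $f(U',V')\le f(U',V)$ when $V<V'$. The third exchanges $U$ and $U'$ alone, which preserves the joint law by independence. Finally,
\[
(U+V)(U'+V')-(U'+V)(U+V')=(U-U')(V'-V).
\]
So when $V<V'$, the differences $K-K'$ and $f(U,V)-f(U',V)$ are both non-negative if $U\ge U'$ and both non-positive otherwise. The last expectation is therefore non-negative.
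\end{proof}

\subsection{A $1/4$ Competitive Ratio for $\alpha\in(0,1)$}

We first compare the algorithm with the prophet on the additive objective $G$.

\begin{proposition}\label{prop:additive}
Algorithm~\ref{alg:main} satisfies $\Eb[G(a)]\ge4^{-p}\,\Eb[R^\alpha]$.
\end{proposition}

\begin{proof}
Dividing $v$ and all the $Y_i$ by a common constant changes neither the allocation nor the biased law, and it scales both sides equally. So assume $v=1$. Then \eqref{eq:v} reads $\Eb[(1+R)^{-p}]=2^{-p}$.

Let $V_i=R-Y_i$, which is independent of $Y_i$ under the original law. Since $S_i\le R$ and $S_{i-1}\le V_i$,
\begin{equation}\label{eq:pointwise}
a_i^pY_i^\alpha=\frac{Y_i}{(1+S_i)^p\,(1+S_{i-1})^p}\ge\frac{Y_i}{(1+R)^p}\cdot\frac1{(1+V_i)^p}.
\end{equation}
Apply Lemma~\ref{lem:corr} to $(Y_i,V_i)$, with $f(u,w)=u/(1+u+w)^p$ and $g(w)=(1+w)^{-p}$. The function $f$ is nondecreasing in $u$ because $p<1$. As $V_i\le R$, we have $\Eb[g(V_i)]\ge2^{-p}$. Summing over $i$ gives
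\[
\Eb[G(a)]\ge2^{-p}\,\Eb\Big[\frac{R}{(1+R)^p}\Big].
\]
By concavity of $x\mapsto x^\alpha$,
\[
\frac{R}{(1+R)^p}=(1+R)^\alpha-(1+R)^{-p}\ge2^{-p}(R^\alpha+1)-(1+R)^{-p}.
\]
The right side has biased expectation $2^{-p}\,\Eb[R^\alpha]$, by the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply Proposition~\ref{prop:additive} by $\E[R^\beta]$, and apply H\"older's inequality with exponents $1/p$ and $1/\alpha$. Since $\alpha+\beta=q$ and $\beta/\alpha=q$,
\[
4^{-p}\,\E[R^q]\le\E\big[G(a)R^\beta\big]\le\E\big[G(a)^{1/p}\big]^p\;\E[R^q]^{\alpha}.
\]
Dividing by $\E[R^q]^\alpha$ and raising to the power $1/p$ gives $\E[G(a)^{1/p}]\ge\frac14\E[R^q]$. By \eqref{eq:prophet}, this is the claim.
\end{proof}

\begin{remark}
Neither $v$ nor the right side of \eqref{eq:pointwise} depends on the arrival order. Thus the guarantee holds even if an adversary orders the agents after seeing all the values.
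\end{remark}

\section{Conclusion and Future Directions}

A single budget curve, scaled to the instance, gives an ex-post competitive ratio of $1/4$ throughout $\alpha\in(0,1)$. \citet{DFM26} conjecture that the optimal constant is $1/2$, and they announce this value for $\alpha=1/2$. We do not settle the conjecture. Retuning $v$ does not improve our analysis, since replacing $2^{-p}$ by $d^{\,p}$ in \eqref{eq:v} leads to the ratio $d(1-d)$. It would be interesting to know whether a rule that also uses the distributions of the agents still to come can reach $1/2$ with a comparably short proof.

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Fair and concave objectives.}
\citet{HK90} proved the ratio $1/2$ for ex-ante max-min fairness. \citet{HMP26} obtain a ratio of about $0.7059$ for ex-ante generalized means with identically distributed values, and also treat many indivisible items. \citet{OSS26} prove a $1/2$ prophet inequality for divisible items when the objective is a sum of concave valuations with diminishing returns. Our $G$ is such a sum, but their result does not give Proposition~\ref{prop:additive}. The biased values are dependent, and a factor $1/2$ in $G$ would become $2^{-1/p}$ in welfare, which vanishes as $\alpha\to1$.

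\paragraph{Thresholds and correlation.}
Condition \eqref{eq:v} is a smooth analogue of the median threshold of \citet{SC84}. In the language of \citet{KR80}, Lemma~\ref{lem:corr} rests on the fact that the biased law of $(U,-V)$ is totally positive of order two.

\section{The Biased-Total Algorithm}\label{app:biased}

Let $\Eq$ denote expectation under the law biased by $R^q$. The algorithm of \citet{DFM26} allocates $a_i=h(Y_i)\prod_{j<i}(1-h(Y_j))$, where $h(y)=\Eq[y/(y+R)]$. The proof below follows theirs, except that one application of Lemma~\ref{lem:corr} replaces their Lemma~4.4 and its proof.

\begin{proposition}
This allocation satisfies $\E[W_\alpha(a\cdot X)]\ge e^{-\pi^2/6}\,\OPT$.
\end{proposition}

\begin{proof}
Put $a_i^*=Y_i/R$ and $L=\sum_ia_i^*\log(a_i^*/a_i)$, summing over the $i$ with $Y_i>0$. The weighted AM--GM inequality gives $G(a)^{1/p}\ge R^qe^{-L}$. By \eqref{eq:prophet} and Jensen's inequality, it suffices to show that $\Eq[L]\le\pi^2/6$.

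Let $F(t)=\Eq[e^{-tR}]$, so that $h(y)=\int_0^\infty ye^{-ty}F(t)\,dt$. Given $Y$, draw independent exponential variables $T_i$ with rates $Y_i$, where $T_i=\infty$ if $Y_i=0$. The index $J$ of the smallest one equals $i$ with probability $a_i^*$. Set $\tilde a_i=F(T_i)\prod_{j<i}(1-F(T_j))$. Then $a_i=\E[\tilde a_i\mid Y]\ge a_i^*\,\E[\tilde a_i\mid Y,J=i]$, so Jensen's inequality gives
\[
L\le\E[-\log\tilde a_J\mid Y]\le\E\Big[\log\frac1{F(T_J)}+\sum_{i\ne J}\log\frac1{1-F(T_i)}\;\Big|\;Y\Big].
\]
Given $Y$ and $T_i=t$, we have $J=i$ with probability $e^{-t(R-Y_i)}$. Therefore
\[
\Eq[L]\le\int_0^\infty\Big(A\log\frac1F+(B-A)\log\frac1{1-F}\Big)dt,
\]
where $A(t)=\sum_i\Eq[Y_ie^{-tR}]=-F'(t)$ and $B(t)=\sum_i\Eq[Y_ie^{-tY_i}]$.

Apply Lemma~\ref{lem:corr} with exponent $q$, $f(u,w)=u$ and $g(w)=e^{-tw}$. Take $V$ with the law of $R-Y_i$, and $U$ with the law of $Y_i$ reweighted by $e^{-tY_i}$. This gives
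\[
\Eq[Y_ie^{-tY_i}]\,F(t)\le\Eq[Y_ie^{-tR}]\;\Eq[e^{-tY_i}]\le\Eq[Y_ie^{-tR}].
\]
Hence $B\le A/F$. Substituting $u=F(t)$,
\[
\Eq[L]\le\int_0^1\Big(\log\frac1u+\frac{1-u}{u}\log\frac1{1-u}\Big)du=\int_0^1\frac{-\log(1-u)}{u}\,du=\frac{\pi^2}6.\qedhere
\]
\end{proof}

\section{Ex-Ante $\alpha$-Fairness}\label{app:exante}

\citet[Theorem~3.4]{DFM26} derive the ex-ante ratio from the classical prophet inequality by convex separation. A direct proof is available from the single-item rounding scheme of \citet{Alaei14}; see also \citet{LS18}. We record it without any claim of novelty. At $\alpha=1$, $W_\alpha$ is the geometric mean.

\begin{proposition}
For every $\alpha\ge0$, the ex-ante competitive ratio is $1/2$.
\end{proposition}

\begin{proof}
Fix any allocation $a^*$ of the prophet, and let $c_i=2-\sum_{j<i}\E[a_j^*]\ge1$. If the remaining budget at time $i$ is $b_i$, allocate $a_i=b_i\,\E[a_i^*\mid X_i]/c_i\le b_i$. Since $b_i$ is independent of $X_i$, induction gives $\E[b_i]=c_i/2$ and $\E[a_i]=\E[a_i^*]/2$. For the same reason $\E[a_iX_i]=\E[a_i^*X_i]/2$ for every $i$. Homogeneity of $W_\alpha$ gives the lower bound.

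For the upper bound, let $X_1=1$, and let $X_2$ equal $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. The two expected utilities of an online algorithm sum to at most $1$. As $W_\alpha$ is at most the arithmetic mean, the online value is at most $1/2$. The prophet attains the expected utilities $(1-\varepsilon,1)$, whose welfare is at least $1-\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem[Alaei(2014)]{Alaei14}
S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem[D\"utting et~al.(2026)]{DFM26}
P.~D\"utting, M.~Feldman, and M.~Molina. Fair prophets. arXiv:2609.21826, 2026.

\bibitem[Fortuin et~al.(1971)]{FKG71}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics}, 22:89--103, 1971.

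\bibitem[Halpern et~al.(2026)]{HMP26}
D.~Halpern, A.~Manohara, and A.~Psomas. Prophet inequalities beyond utilitarian social welfare. arXiv:2609.25424, 2026.

\bibitem[Hill and Kennedy(1990)]{HK90}
T.~P. Hill and D.~P. Kennedy. Optimal stopping problems with generalized objective functions. \emph{Journal of Applied Probability}, 27(4):828--838, 1990.

\bibitem[Karlin and Rinott(1980)]{KR80}
S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{Journal of Multivariate Analysis}, 10(4):467--498, 1980.

\bibitem[Krengel and Sucheston(1978)]{KS78}
U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, pages 197--266. Dekker, 1978.

\bibitem[Lee and Singla(2018)]{LS18}
E.~Lee and S.~Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. arXiv:1806.09251, 2018.

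\bibitem[Oliveira et~al.(2026)]{OSS26}
T.~Oliveira, M.~Singh, and S.~Singla. Philosopher and prophet inequalities for divisible items. arXiv:2607.11742, 2026.

\bibitem[Samuel-Cahn(1984)]{SC84}
E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{The Annals of Probability}, 12(4):1213--1216, 1984.

\end{thebibliography}

\end{document}
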